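\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{upgreek}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notationandterminology}{Notation and terminology}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\C{\mathcal{C}}
\newcommand\upg{\upgamma}
\newcommand\upl{\uplambda}
\newcommand\upo{\upomega}
\renewcommand\preceq{\preccurlyeq}
\renewcommand\succeq{\succcurlyeq}
\renewcommand\epsilon{\varepsilon}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\swt{swt}
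\DeclareMathOperator\Ri{Ri}

\title{A Short Proof of the Definability of Eventual Equalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Equalizers and eventual equalizers of homogeneous differential polynomials
drive the Newton diagram method over the field of transseries. Ziegler Hunts
recently showed that they can be found definably from the coefficients. We give
a short proof which establishes their existence along the way. It also shows
that a single quantifier-free definable function gives a point beyond which the
equalizer no longer moves.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
\'Ecalle's transseries \cite{Ecalle} are formal series built from real numbers
and an infinitely large variable $x$ by means of exponentials, logarithms, and
infinite sums. They form a differential field $\T$, with a valuation
$v\colon\T^\times\to\Gamma_\T$ that records orders of growth; see
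\cite[Appendix~A]{ADH}. To solve an algebraic differential equation over $\T$,
one first looks for orders of growth at which two of its homogeneous parts
balance. These are the \emph{equalizers}, and they play the role of the slopes
of a Newton polygon. Their existence is due to van der Hoeven \cite{vdH} for
grid-based transseries, and to Aschenbrenner, van den Dries, and van der Hoeven
\cite[Theorems~6.0.1 and~13.0.3]{ADH} in general. Ziegler Hunts \cite{ZH} proved
that they depend definably on the equation. The purpose of this paper is to give
a simpler proof of his theorems.

\begin{notationandterminology}
A monomial $Y^{\bm i}=Y^{i_0}(Y')^{i_1}\cdots(Y^{(r)})^{i_r}$ has \emph{degree}
$\sum_n i_n$ and \emph{weight} $\|\bm i\|=\sum_n ni_n$. For a differential
polynomial $P$ we write $\wt P$ for the largest weight of its monomials, $vP$
for the least valuation of its coefficients, and $P_{\times a}$ for $P(aY)$.
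We write $P\asymp Q$ if $vP=vQ$. A \emph{$(d,e,w)$-pair} is a pair $(P,Q)$ of
nonzero differential polynomials of weight at most $w$, homogeneous of degrees
$d$ and $e$, respectively. Throughout, $d,e,w\in\N$ and $d\ne e$.
\end{notationandterminology}

\noindent
The first result is the explicit Equalizer Theorem \cite[Theorem~0.1]{ZH}.

\begin{thm}\label{thm:eqT}
From $d,e,w$ one can compute differential rational functions $H_1,\dots,H_N$
over $\Q$, with $N\le 2^{4w^2+2w}$ and with numerators and denominators of degree
and weight at most $(w+2)\cdot(2w+1)!$, having the following property. For each
$(d,e,w)$-pair over $\T$ there is an $i$ such that for all $a\in\T^\times$,
\[
P_{\times a}\asymp Q_{\times a}\quad\Longleftrightarrow\quad a^{d-e}\asymp H_i(P,Q),
\]
where $H_i$ is evaluated at the coefficients of $P$ and $Q$.
\end{thm}

\noindent
Equalizers are sensitive to changes of the independent variable. Let
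$f{\uparrow}$ be the result of substituting $\mathrm e^x$ for $x$ in $f\in\T$, and
define $P{\uparrow}$ by $P{\uparrow}(y{\uparrow})=P(y){\uparrow}$. After enough of
these upward shifts the equalizer settles down, and the main theorem says how
many are enough. Put $\ell_0:=x$, $\ell_{n+1}:=\log\ell_n$,
$\upg_n:=1/(\ell_0\cdots\ell_n)$, and $\upg_{-1}:=1$. Let
$\mathcal L:=\{0,1,+,-,\cdot\,,\partial,\preceq\}$, where $f\preceq g$ means
$vf\ge vg$.

\begin{thm}\label{thm:evT}
There is a map $\gamma$ from the $(d,e,w)$-pairs over $\T$ to $\Gamma_\T$ such that
\begin{enumerate}
\item the relation $vg=\gamma(P,Q)$ is defined by a quantifier-free
$\mathcal L$-formula;
\item $v\upg_n\ge\gamma(P,Q)$ for some $n$; and
\item for any such $n$ and any $a\in\T^\times$, the truth of
$(P_{\times a}){\uparrow}^m\asymp(Q_{\times a}){\uparrow}^m$ is the same for all
$m>n$.
\end{enumerate}
\end{thm}

\noindent
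In \cite[Theorem~0.2]{ZH}, the relation in (i) is both existential and universal;
see also Remark~\ref{rem:index}. The general form of that theorem,
\cite[Theorem~4.1]{ZH}, concerns arbitrary $\upo$-free fields and produces the
threshold as the last entry of a quantifier-free definable tuple, whose length
depends on $d,e,w$. We prove it, with a tuple of length one, as
Theorem~\ref{thm:ev}.

The proof in \cite{ZH} brings a differential polynomial into a ``clean'' form by a
sequence of changes of variable, checking that each step is definable and
independent of choices. It applies this to the polynomials that occur in the
formulas of Theorem~\ref{thm:eqT}, and concludes by invoking the Eventual
Equalizer Theorem of \cite{ADH}. Our proof rests on two observations. First,
\emph{undoing} a change of variable merely rescales the parts of different
weight, up to smaller terms (Lemma~\ref{lem:conj}). This one estimate gives
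equalizers by a descent along a Newton polygon, and shows that everything
stabilizes eventually. Second, the intermediate steps need not be definable at
all. Apart from one degenerate case, there is a \emph{first} level at which a
pair becomes clean, and it can be recognized from the size of one error term.

Several ingredients come from earlier work. Our descent is modelled on the one by
quasi-dominant degree in \cite[Section~2]{ZH}, from which we also take the
reduction to $d-e=1$. Following the equalizer while dominant weights decrease is
the idea of \cite[Proposition~8.14]{vdH}; compare \cite[Section~11.1]{ADH} and
\cite[Appendix~A]{ZH}. Theorem~\ref{thm:clean} is essentially the homogeneous
case of results in \cite[Chapter~13]{ADH}, and the two derivations used to prove
it, as well as the way they are played against $\upo$-freeness, come from
\cite[Chapters~12 and~13]{ADH}. We prove all that we use of this. Our only
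imports are basic properties of asymptotic fields and of $\T$, stated where they
are needed. We do not treat the further results of \cite{ZH}, such as definable
cleaning of inhomogeneous polynomials.

Section~\ref{sec:prelim} contains the basic estimate, and Section~\ref{sec:eq}
constructs equalizers. Section~\ref{sec:clean} describes the eventual shape of
one homogeneous polynomial. Section~\ref{sec:ev} proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notations}
We let $K$ be a valued differential field of equicharacteristic zero, with
derivation $\partial$, value group $\Gamma$, and divisible hull $\Q\Gamma$ of
$\Gamma$. For elements or differential polynomials $f,g$, the relations
$f\preceq g$, $f\prec g$, $f\sim g$ mean $vf\ge vg$, $vf>vg$, $f-g\prec g$,
respectively. We put $a^\dagger:=a'/a$, and write $\alpha=O(\beta)$ if
$|\alpha|\le n|\beta|$ for some $n$.

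Let $P_{[j]}$ be the part of weight $j$ of $P\in K\{Y\}$; if $P=P_{[j]}$, then $P$
is \emph{isobaric}. For $\gamma\in\Q\Gamma$ put
\[
v_\gamma P\ :=\ \min_j\,\big(vP_{[j]}+j\gamma\big).
\]
This is the gaussian valuation with $v_\gamma Y^{(n)}=n\gamma$. For $P\ne0$, the
weights $j$ attaining the minimum are called \emph{$\gamma$-dominant}, or just
\emph{dominant} if $\gamma=0$.

For $t\in K^\times$, let $K^t$ be $K$ with the derivation $t^{-1}\partial$, and let
$P^t\in K^t\{Y\}$ be $P$ rewritten in terms of this derivation. We identify all
the $K^t\{Y\}$, as $K$-algebras, with $K[Y,Y',\dots]$. The maps
$P\mapsto P_{\times a}$ and $P\mapsto P^t$ are $K$-algebra morphisms, given by
\begin{equation}\label{eq:subst}
(Y^{(n)})_{\times a}=a\sum_{j=0}^n\binom nj\frac{a^{(n-j)}}{a}Y^{(j)},\qquad
(Y^{(n)})^t=\sum_{j=0}^n t^jf_{nj}Y^{(j)},
\end{equation}
where $f_{00}=1$, $f_{nj}=0$ unless $0\le j\le n$, and
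\begin{equation}\label{eq:rec}
f_{n+1,j}\ =\ f_{n,j-1}+f_{nj}'+jt^\dagger f_{nj}.
\end{equation}
Thus $f_{nn}=1$, and $f_{nj}$ is a $\Z$-linear combination of products of
quotients $t^{(l)}/t$ whose orders $l$ add up to $n-j$. Both operations preserve
homogeneity and do not raise the weight. They commute with each other, and
$(P^t)^{u}=P^{tu}$.

\subsection{Small derivation}
\emph{In this subsection the derivation of $K$ is small}, that is, $a\prec1$
implies $a'\prec1$. The first lemma is a variant of
\cite[Lemmas~4.4.2 and~6.4.1]{ADH}.

\begin{lemma}\label{lem:small}
\mbox{}
\begin{enumerate}
\item If $a\preceq1$, then $a'\preceq1$.
\item If $0>\gamma\in\Q\Gamma$, $a\neq0$, and $va=O(\gamma)$, then
$v(a^{(n)}/a)>n\gamma$ for all $n\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a\preceq1\prec a'$, put $\epsilon:=1/a'$. Then $a\epsilon\prec1$ but
$(a\epsilon)'=1+a\epsilon'\sim1$, which is impossible. This proves (i).

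For $y\succ1$ we have $y^\dagger=-y(1/y)'\prec y$. It follows by induction on $n$
that if $u\succ1$ and $1\preceq y\preceq u^n$, then $y^\dagger\prec u$: this is
clear for $y\preceq u$, and otherwise we use $y^\dagger=(y/u)^\dagger+u^\dagger$.
If in (ii) we had $v(a^\dagger)\le\gamma$, then taking $u=a^\dagger$ and
$y=a^{\pm1}$ would give $a^\dagger\prec a^\dagger$. This settles $n=1$. Now put
$r_n:=a^{(n)}/a$, so $r_{n+1}=a^\dagger r_n+r_n'$, and assume $vr_n>n\gamma$. If
$r_n\preceq1$, then $r_n'\preceq1$. Otherwise $vr_n=O(\gamma)$, so
$vr_n'>vr_n+\gamma$ by the case $n=1$. In both cases $vr_{n+1}>(n+1)\gamma$.
\end{proof}

\begin{lemma}\label{lem:conj}
Let $P\ne0$ be homogeneous of degree $d$, and let $a,t\in K^\times$.
\begin{enumerate}
\item If $a\asymp t\asymp1$, then $P^t_{\times a}\asymp P$. If $a\asymp1$ and
$a'\prec1$, then $P_{\times a}\sim a^dP$. In particular, $a\sim1$ gives
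$P_{\times a}\sim P$.
\item If $\gamma<0$ and $va=O(\gamma)$, then
$v_\gamma(P_{\times a}-a^dP)>v_\gamma(a^dP)$. Hence $P$ and $P_{\times a}$ have the
same $\gamma$-dominant weights $j$, and $(P_{\times a})_{[j]}\sim a^dP_{[j]}$ for
these $j$.
\item If $t\succ1$ and $va=O(vt)$, then
$P^t_{\times a}\sim a^d\sum_j t^jP_{[j]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a\asymp t\asymp1$, then all coefficients in \eqref{eq:subst} are $\preceq1$, so
$P^t_{\times a}\preceq P$. Since $K^t$ has small derivation, the same applies to the
inverse substitution. If also $a'\prec1$, then $a^{(l)}\prec1$ for all $l\ge1$.
This proves (i).

In (ii), $a^{-d}P_{\times a}$ is obtained from $P$ by adding to each $Y^{(n)}$ terms
of larger $v_\gamma$, by Lemma~\ref{lem:small}(ii). Such a substitution changes $P$
only by terms of larger $v_\gamma$. In (iii), take $\gamma=vt$. The substitution
$Y^{(n)}\mapsto\sum_jf_{nj}Y^{(j)}$ is then of the same kind, and the remaining
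substitution $Y^{(j)}\mapsto t^jY^{(j)}$ turns $v_\gamma$ into $v$.
\end{proof}

\subsection{Powers of the indeterminate}
If $P$ is homogeneous of degree $d$, then $P(Y)/Y^d=\Ri(P)(Y^\dagger)$ for a
differential polynomial $\Ri(P)$, the Riccati transform of $P$. For such $P$ of
weight at most $w$ and $q\in\Q^\times$, put
\[
P^{[q]}\ :=\ Y^{w-dq}P(Y^q)\ =\ Y^w\Ri(P)(qY^\dagger),
\]
where $Y^q$ is taken in an algebraic closure of $K\langle Y\rangle$; compare
\cite[Section~4.3]{ADH}.

\begin{lemma}\label{lem:power}
$P^{[q]}$ is a homogeneous differential polynomial of degree $w$ and weight at most
$w$, whose coefficients are $\Q$-linear forms in those of $P$. Moreover,
\[
P^{[q]}\asymp P,\qquad (P^t)^{[q]}=(P^{[q]})^t,\qquad
b^w(P_{\times a})^{[q]}=a^d(P^{[q]})_{\times b}\ \text{ if }a^\dagger=qb^\dagger.
\]
\end{lemma}
\begin{proof}
Let $Z:=Y^q$. By induction, $Y^nZ^{(n)}/Z$ lies in $\Q\{Y\}$ and is homogeneous of
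degree $n$ and isobaric of weight $n$. This gives the first statement. The linear
map $P\mapsto P^{[q]}$ is injective, as $Z$ is differentially transcendental over
$K$. So it has a left inverse with rational entries, and therefore preserves $v$.
The two identities follow from the two expressions for $P^{[q]}$, respectively,
using $(aZ)^\dagger=q(bY)^\dagger$ for the second.
\end{proof}

\noindent
Given a $(d,e,w)$-pair, put $m:=d-e$, $\widetilde P:=Y\cdot P^{[1/m]}$, and
$\widetilde Q:=Q^{[1/m]}$. This is a $(w+1,w,w)$-pair, and Lemma~\ref{lem:power} gives
\begin{equation}\label{eq:reduce}
P^t_{\times a}\asymp Q^t_{\times a}\quad\Longleftrightarrow\quad
\widetilde P^t_{\times a^m}\asymp\widetilde Q^t_{\times a^m}
\end{equation}
for all nonzero $a,t$ in any valued differential field extension of $K$.

\subsection{Active elements and flattening}
\emph{In this subsection $K$ is $H$-asymptotic and ungrounded.} We need only the
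following from \cite[Section~9.1]{ADH}. For nonzero $\epsilon,\eta\prec1$ and
nonzero $g\not\asymp1$ we have $\epsilon'\prec g^\dagger$, and $\epsilon\prec\eta$
implies $\epsilon^\dagger\succeq\eta^\dagger$. The set
$\Psi:=\{v(g^\dagger):0\ne g\not\asymp1\}$ is nonempty and has no largest element.

An element $\phi\ne0$ is \emph{active} if $v\phi$ lies in the downward closure
$\Psi^\downarrow$ of $\Psi$. Then $K^\phi$ has small derivation. Unless we say
otherwise, $\phi$ and $\theta$ denote active elements. A statement about $\phi$
holds \emph{eventually} if for some $\theta$ it holds for all $\phi\preceq\theta$.

\begin{lemma}\label{lem:active}
If $\phi\preceq\theta$, $a\ne0$, and $va=O(v(\theta/\phi))$, then
$a^\dagger\prec\theta$. In particular, $\theta^\dagger-\phi^\dagger\prec\theta$, and
$u^\dagger\prec\theta$ for all $u\asymp1$.
\end{lemma}
\begin{proof}
Decreasing $\phi$ if necessary, we may assume $\phi\prec\theta$. Now apply
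Lemma~\ref{lem:small}(ii) in $K^\phi$, with $n=1$ and $\gamma=v(\theta/\phi)$.
\end{proof}

\noindent
The set $\{va:a\neq0,\ a^\dagger\prec\theta\}$ is a convex subgroup of $\Gamma$. We
write $\prec_\theta$, $\asymp_\theta$, $\sim_\theta$ for the relations belonging to
the coarsening of $v$ by this subgroup, the \emph{flattening} at $\theta$.
(In \cite{ADH,ZH} they carry a superscript $\flat$.) Thus
\[
\epsilon\prec_\theta1\quad\Longleftrightarrow\quad
\epsilon=0,\ \text{ or }\ 0\ne\epsilon\prec1\text{ and }\epsilon^\dagger\succeq\theta.
\]
If $\phi\preceq\theta$, then $f\prec_\theta g$ implies $f\prec_\phi g$, which implies
$f\prec g$.

\begin{lemma}\label{lem:flat}
Let $\phi\preceq\theta$. Then $\phi\asymp_\theta\theta$, the derivation of $K^\phi$ is
small for the flattening at $\theta$, and $P^\phi\asymp_\theta P^\theta$ for all
homogeneous $P$.
\end{lemma}
\begin{proof}
The first claim is part of Lemma~\ref{lem:active}. Let $0\ne\epsilon\prec_\theta1$.
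That lemma, with $\epsilon^\dagger$ in place of $\theta$, shows that $v\epsilon$ is not
$O(v(\epsilon^\dagger/\phi))$. Hence
$(\epsilon'/\phi)^2=\epsilon^2(\epsilon^\dagger/\phi)^2\prec\epsilon$, and so
$\epsilon'/\phi\prec_\theta1$. The last claim is Lemma~\ref{lem:conj}(i) for $K^\phi$
with the flattened valuation and $t=\theta/\phi$.
\end{proof}

\subsection{Definability}
As in \cite{ZH}, a map $(\gamma_1,\dots,\gamma_n)$ from the $(d,e,w)$-pairs to
$\Gamma^n$ is \emph{quantifier-free definable} if the condition
``$vg_i=\gamma_i(P,Q)$ for all $i$'' on $g_1,\dots,g_n$ and the coefficients of $P,Q$
is expressed by a quantifier-free $\mathcal L$-formula without parameters, the same
for all $K$ under consideration. We may divide by nonzero elements in such
formulas, since denominators can be cleared.

\section{Equalizers}\label{sec:eq}

\noindent
\emph{In this section $K$ has small derivation and $\Gamma\ne\{0\}$.} The
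\emph{super-weight} $\swt$ of a differential polynomial in several indeterminates
is its weighted degree when every $n$th derivative is given weight $n+1$. It bounds
both degree and weight, so the next result \cite[Theorem~2.1]{ZH} contains
Theorem~\ref{thm:eqT}.

\begin{thm}[Equalizer Theorem]\label{thm:eq}
There are differential rational functions $H_1,\dots,H_N$ over $\Q$, computable from
$d,e,w$, with $N\le2^{4w^2+2w}$ and with numerators and denominators of super-weight
at most $(w+2)\cdot(2w+1)!$, such that for each $(d,e,w)$-pair over $K$ there is an
$i$ with $H_i(P,Q)\in K^\times$ and
\[
P_{\times a}\asymp Q_{\times a}\quad\Longleftrightarrow\quad a^{d-e}\asymp H_i(P,Q)
\]
for all $a\ne0$ in any valued differential field extension of $K$ with small derivation.
\end{thm}

\noindent
By \eqref{eq:reduce} we may assume $d=e+1$; the linear change of coefficients does
not increase super-weights. Call $b\neq0$ \emph{equalizing} for $P,Q$ if
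$P_{\times b}\asymp Q_{\times b}$.

\begin{lemma}\label{lem:unique}
If $b$ is equalizing and $a\ne0$, then $a$ is equalizing iff $a\asymp b$.
\end{lemma}
\begin{proof}
We may assume $b=1$. If $a\asymp1$, use Lemma~\ref{lem:conj}(i). Otherwise put
$\gamma:=-|va|/(2w+1)$. For nonzero $F$ of weight at most $w$ we have
$0\le vF-v_\gamma F\le w|\gamma|$. So Lemma~\ref{lem:conj}(ii) gives
$|vP_{\times a}-d\,va-vP|\le w|\gamma|$, and likewise for $Q$. Hence
$|vP_{\times a}-vQ_{\times a}-va|\le2w|\gamma|<|va|$, and $a$ is not equalizing.
\end{proof}

\noindent
Call $(b,p,q,\gamma)$ \emph{admissible} if $b\in K^\times$, $0>\gamma\in\Q\Gamma$, the
weights $p$ and $q$ are $\gamma$-dominant for $P_{\times b}$ and $Q_{\times b}$,
respectively, and $v(P_{\times b})_{[p]}-v(Q_{\times b})_{[q]}=O(\gamma)$.

\begin{lemma}\label{lem:descent}
Let $(b,p,q,\gamma)$ be admissible. Take coefficients $c_P$ of $(P_{\times b})_{[p]}$
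and $c_Q$ of $(Q_{\times b})_{[q]}$ of least valuation, and put $\hat b:=b\,c_Q/c_P$.
Then either $\hat b$ is equalizing, or there is an admissible
$(\hat b,\hat p,\hat q,\hat\gamma)$ with $\hat p+\hat q<p+q$.
\end{lemma}
\begin{proof}
Put $F:=P_{\times\hat b}$ and $G:=Q_{\times\hat b}$. By Lemma~\ref{lem:conj}(ii) with
$a=c_Q/c_P$, the weights $p,q$ are $\gamma$-dominant for $F,G$, and
$F_{[p]}\asymp G_{[q]}$. Now increase $\gamma$. The weights above $p$ and $q$ can only
lose by this. So $p$ and $q$ stay dominant up to the least $\hat\gamma\ge\gamma$ of
the values
\[
\frac{vF_{[j]}-vF_{[p]}}{p-j}\quad(j<p),\qquad
\frac{vG_{[j]}-vG_{[q]}}{q-j}\quad(j<q),
\]
where $\hat\gamma:=\infty$ if none of them is finite. If $\hat\gamma\ge0$, then
$F\asymp F_{[p]}\asymp G_{[q]}\asymp G$. Suppose $\hat\gamma<0$ is attained at, say,
the weight $j<p$ of $F$. Then $j$ is $\hat\gamma$-dominant for $F$ and
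$vF_{[j]}-vG_{[q]}=(p-j)\hat\gamma$, so $(\hat b,j,q,\hat\gamma)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
The tuple $(1,\wt P,\wt Q,\gamma)$ is admissible for all sufficiently negative
$\gamma$. Iterating Lemma~\ref{lem:descent} gives $b_0=1,b_1,\dots,b_n$ with $b_n$
equalizing and $1\le n\le2w+1$. Lemma~\ref{lem:unique}, applied in the extension,
yields the equivalence with $b_n$ on the right.

What remains is bookkeeping. By \eqref{eq:subst}, the coefficient of $Y^{\bm i}$ in
$P_{\times b}$ is $b^dP^*_{\bm i}(b^\dagger)$, where $P^*_{\bm i}(Z)$ is linear in the
coefficients of $P$ and has super-weight at most $w-\|\bm i\|$ in $Z$. Likewise for
$Q$. Hence
\[
b_k\ =\ Q^*_{\bm j_k}(b_{k-1}^\dagger)\big/P^*_{\bm i_k}(b_{k-1}^\dagger)
\]
for monomials $\bm i_k,\bm j_k$ with $\|\bm i_k\|+\|\bm j_k\|$ strictly decreasing in
$k$. There are at most $2^w$ monomials of a given degree and weight at most $w$.
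Padding a sequence $(\bm i_k,\bm j_k)_k$ to length $2w+1$ by repeating its last term,
we see that there are at most $4^{w(2w+1)}$ such sequences. Each of them gives one
$H_i$, by running the recursion with indeterminate coefficients. We discard the
sequences for which a numerator or denominator vanishes identically.

To bound $H_i$, put $r_k:=w-\|\bm i_k\|$, $s_k:=w-\|\bm j_k\|$, $D_0:=1$, and
\[
A_k:=D_{k-1}^{r_k}P^*_{\bm i_k}(b_{k-1}^\dagger),\qquad
B_k:=D_{k-1}^{s_k}Q^*_{\bm j_k}(b_{k-1}^\dagger),\qquad D_k:=A_kB_kD_{k-1}.
\]
Then $b_k=D_{k-1}^{r_k-s_k}B_k/A_k$, and for the sequence attached to a given pair
all these expressions take nonzero values at that pair. Suppose $A_k,B_k,D_{k-1}$
are polynomials, and put $\tau_k:=1+\swt D_k$. Then $D_kb_k^\dagger$ is a polynomial of
super-weight at most $\tau_k$, so $D_k^{l+1}(b_k^\dagger)^{(l)}$ is one of super-weight
at most $(l+1)\tau_k$. By induction, all $A_k$ and $B_k$ are therefore polynomials, with
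\[
\swt A_k\le r_k\tau_{k-1}+1,\qquad \swt B_k\le s_k\tau_{k-1}+1,\qquad
\tau_k\le m_k\tau_{k-1}+2,
\]
where $\tau_0=1$ and $m_k:=r_k+s_k+1$. Since $1\le m_1<\dots<m_n\le2w+1$, induction
gives $\tau_k\le5\,m_k!-2$ for $k\ge1$, so $\tau_{n-1}\le5\,(2w)!$. The numerator and
denominator of $b_n$ thus have super-weight at most
$w\tau_{n-1}+1\le(w+2)\cdot(2w+1)!$.
\end{proof}

\section{Cleanness}\label{sec:clean}

\noindent
Put $\omega(z):=-(2z'+z^2)$. An ungrounded $H$-asymptotic field is
\emph{$\upo$-free} if for each of its elements $f$ there is a $g\succ1$ with
$f-\omega(-g^{\dagger\dagger})\succeq(g^\dagger)^2$; see
\cite[Section~11.7]{ADH}.\footnote{The list of definitions in \cite{ZH} prints
$\omega(g^{\dagger\dagger})$ here, but the proofs there use the sign given above.}
\emph{In this section $K$ is $\upo$-free.} We do not assume that its derivation is
small or that $\Gamma$ is divisible.

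\begin{thm}\label{thm:clean}
Let $P\ne0$ be homogeneous of degree $d$. There are $c\in K^\times$ and $p\le d$ such
that $P^\phi\sim_\phi c\,\phi^p\,Y^{d-p}(Y')^p$, eventually.
\end{thm}

\noindent
We begin by putting the hypothesis on $K$ into a convenient form. Part (i) of the
next lemma expresses that $K$ is $\upl$-free. We abbreviate $\omega(-\phi^\dagger)$
to $\omega_\phi$.

\begin{lemma}\label{lem:free}
Let $f\in K$ and $j\in\Z$.
\begin{enumerate}
\item There is an $h\in K^\times$ such that $f+\phi^\dagger\sim h\succeq\phi$,
eventually.
\item $f-\omega_\phi\succeq\phi^2$, eventually.
\item If $f\phi^j\prec1$ eventually, then $f\phi^j\prec_\phi1$ eventually.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z=-\theta^\dagger+\theta\epsilon$, then
$\omega(z)-\omega_\theta=-2\theta\epsilon'-\theta^2\epsilon^2$. Hence
\[
z+\theta^\dagger\prec\theta\quad\Longrightarrow\quad
\omega(z)-\omega_\theta\prec\theta^2.
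\]
By $\upo$-freeness there is a $\theta$ with $\omega(f)-\omega_\theta\succeq\theta^2$, and
then $h:=f+\theta^\dagger\succeq\theta$. For $\phi\preceq\theta$ we have
$\theta^\dagger-\phi^\dagger\prec\theta$, which gives (i). For (ii), take $\theta$ with
$f-\omega_\theta\succeq\theta^2$ and note that $\omega_\phi-\omega_\theta\prec\theta^2$ for
$\phi\preceq\theta$. In (iii) we may assume $f\ne0$, and we need
$(f\phi^j)^\dagger\succeq\phi$ eventually. For $j=0$ this holds because $f^\dagger$ is
active. For $j\ne0$, apply (i) to $f^\dagger/j$.
\end{proof}

\noindent
The next lemma is used here with $a_\phi=1$, and in Section~\ref{sec:ev} with $a_\phi$
equalizing.

\begin{lemma}\label{lem:stable}
Let $P\ne0$ be homogeneous of degree $d$. For each $\phi$ let $a_\phi\in K^\times$ be
given, with $v(a_\theta/a_\phi)=O(v(\theta/\phi))$ whenever $\phi\prec\theta$. Then there
is an isobaric $D\ne0$, of weight $p$ say, such that
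$P^\phi_{\times a_\phi}\sim a_\phi^d\,\phi^pD$, eventually.
\end{lemma}
\begin{proof}
Put $F_\phi:=a_\phi^{-d}P^\phi_{\times a_\phi}$. For $\phi\prec\theta$ and
$t:=\theta/\phi$, Lemma~\ref{lem:conj}(iii) in $K^\phi$ gives
\begin{equation}\label{eq:back}
F_\theta\ \sim\ \sum_j t^j(F_\phi)_{[j]}.
\end{equation}
If $i$ is dominant for $F_\theta$ and $j$ is dominant for $F_\phi$, then
$t^i(F_\phi)_{[i]}\succeq t^j(F_\phi)_{[j]}\succeq t^j(F_\phi)_{[i]}$, so $i\ge j$. Let $p$
be the least number that is a dominant weight of some $F_\phi$. Then $p$ is eventually
the only dominant weight. Fix $\theta$ such that this holds for all
$\phi\preceq\theta$. Then \eqref{eq:back} gives
$(F_\theta)_{[p]}\sim t^p(F_\phi)_{[p]}\sim t^pF_\phi$ for $\phi\prec\theta$, so we can
take $D:=\theta^{-p}(F_\theta)_{[p]}$.
\end{proof}

\begin{cor}\label{cor:upgrade}
Let $R$ be homogeneous, $c\in K^\times$, and $p\in\N$. If $R^\phi\prec c\phi^p$ eventually,
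then $R^\phi\prec_\phi c\phi^p$ eventually.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:stable} there are $f\in K$ and $j\in\N$ with $R^\phi\asymp f\phi^j$
eventually. Apply Lemma~\ref{lem:free}(iii) to $(f/c)\phi^{j-p}$.
\end{proof}

\noindent
For $n\ge1$ let $L_n$ be the $K$-linear derivation of $K[Y,Y',\dots]$ with
$L_nY^{(j)}=\binom j{n+1}Y^{(j-n)}$, read as $0$ for $j\le n$. Note that
$L_nF\preceq F$ for all $F$. The following is a version of
\cite[Corollaries~12.8.6 and~12.7.18]{ADH}, where $\nabla_1=-L_1$ and
$\nabla_2=\frac12L_2$.

\begin{lemma}\label{lem:L}
\mbox{}
\begin{enumerate}
\item If $\wt F\le p$, $D:=F_{[p]}$, and $u:=\phi^\dagger$, then
$(F^\phi)_{[p]}=\phi^pD$ and
\begin{align*}
(F^\phi)_{[p-1]}&=\phi^{p-1}\big(F_{[p-1]}+uL_1D\big),\\
(F^\phi)_{[p-2]}&=\phi^{p-2}\big(F_{[p-2]}+uL_1F_{[p-1]}+\tfrac12u^2L_1^2D
+\tfrac12\omega_\phi L_2D\big).
\end{align*}
\item If $D\asymp1$ is homogeneous of degree $d$ and isobaric of weight $p$, and
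$L_1D,L_2D\prec1$, then $p\le d$ and $D\sim cY^{d-p}(Y')^p$ for some $c\asymp1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the recursion \eqref{eq:rec} with $t=\phi$, together with
$\omega_\phi=2u'-u^2$, gives
\[
f_{n,n-1}=\tbinom n2u,\qquad
f_{n,n-2}=\tfrac12\tbinom n2\tbinom{n-1}2u^2+\tfrac12\tbinom n3\omega_\phi.
\]
So the $K$-algebra morphisms $Y^{(n)}\mapsto\sum_jf_{nj}Y^{(j)}$ and
$\exp(uL_1+\frac12\omega_\phi L_2)$ agree on $Y^{(n)}$ up to terms of weight at most
$n-3$. Hence they agree on $F$ up to terms of weight at most $p-3$. Expanding the
exponential gives (i).

For (ii), evaluation at each $Y^{(j)}$ shows that
$L_nL_1-L_1L_n=\frac12(n-1)(n+2)L_{n+1}$. Hence $L_nD\prec1$ for all $n$. If the image
$\overline D$ of $D$ over the residue field had order $r\ge2$, then
$L_{r-1}\overline D=Y'\,\partial\overline D/\partial Y^{(r)}\ne0$. So $\overline D$
involves only $Y$ and $Y'$.
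\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clean}]
By Lemma~\ref{lem:stable} there are $\theta_0$ and an isobaric $D$ of weight $p$ with
$P^\phi\sim\phi^pD$ for all $\phi\preceq\theta_0$. Scaling $P$, we arrange $D\asymp1$.
It is enough to show that $L_1D,L_2D\prec1$. For then
$P^\phi\sim c\phi^pY^{d-p}(Y')^p$ eventually, by Lemma~\ref{lem:L}(ii), and
Corollary~\ref{cor:upgrade} applies to $P-cY^{d-p}(Y')^p$.

We first remove the weights above $p$. By Lemma~\ref{lem:free}(iii) we can take
$\theta\prec\theta_0$ with $\theta/\theta_0\prec_\theta1$. For $j>p$, \eqref{eq:back} gives
$(\theta_0/\theta)^j(P^\theta)_{[j]}\preceq\theta_0^p$, so
$(P^\theta)_{[j]}\prec_\theta\theta^p$. Define $R$ by
$R^\theta=\sum_{j>p}(P^\theta)_{[j]}$. By Lemma~\ref{lem:flat}, $R^\phi\prec\phi^p$ for all
$\phi\preceq\theta$. So $F:=P-R$ has weight at most $p$, and $F^\phi\sim\phi^pD$ eventually.
In particular $F_{[p]}\sim D$, and we may assume $D=F_{[p]}$. With $u=\phi^\dagger$,
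Lemma~\ref{lem:L}(i) now shows that eventually
\begin{align}
F_{[p-1]}+uL_1D\ &\prec\ \phi,\label{eq:one}\\
F_{[p-2]}+uL_1F_{[p-1]}+\tfrac12u^2L_1^2D+\tfrac12\omega_\phi L_2D\ &\prec\ \phi^2.
\label{eq:two}
\end{align}
If $L_1D$ had a coefficient $\asymp1$, then \eqref{eq:one} would contradict
Lemma~\ref{lem:free}(i). So $L_1D\prec1$.

Suppose $L_2D$ has a coefficient $m\asymp1$. Apply $L_1$ to \eqref{eq:one}, and take the
coefficient of the corresponding monomial there and in \eqref{eq:two}. This gives
$c_0,c_1,c_2\in K$ such that, with $S(u):=c_0+c_1u+\frac12c_2u^2$, eventually
\[
c_1+c_2u\prec\phi,\qquad S(u)+\tfrac12m\,\omega_\phi\prec\phi^2.
\]
By Lemma~\ref{lem:free}(i) there is a $y\in K$ with $c_1+c_2u\asymp y$ eventually, and by
Lemma~\ref{lem:free}(iii), $y\prec_\phi\phi$ eventually. Decrease $\theta$ so that all of
this holds for $\phi\preceq\theta$, and put $u_0:=\theta^\dagger$. For such $\phi$,
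Lemmas~\ref{lem:active} and~\ref{lem:flat} give
\[
S(u)-S(u_0)\ =\ \tfrac12(u-u_0)\big((c_1+c_2u)+(c_1+c_2u_0)\big)\ \preceq\ \theta y\
\prec_\theta\ \theta^2\ \asymp_\theta\ \phi^2.
\]
Hence $2S(u_0)/m+\omega_\phi\prec\phi^2$ eventually, contradicting
Lemma~\ref{lem:free}(ii).
\end{proof}

\section{Eventual Equalizers}\label{sec:ev}

\noindent
\emph{In this section $K$ is again $\upo$-free.} Here is the main result in its general
form.

\begin{thm}[Eventual Equalizer Theorem]\label{thm:ev}
There are maps $\alpha$ and $\gamma$ from the $(d,e,w)$-pairs over $K$ to $\Gamma$ and
$\Psi$, respectively, such that for all active $\phi$ with $v\phi\ge\gamma(P,Q)$ and all
$a\in K^\times$,
\[
P^\phi_{\times a}\asymp Q^\phi_{\times a}\quad\Longleftrightarrow\quad
(d-e)\,va=\alpha(P,Q).
\]
Both $(\alpha,\gamma)$ and $\gamma$ alone are quantifier-free definable, by formulas that
depend only on $d,e,w$.
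\end{thm}

\noindent
The statement in \cite{ZH} also allows $P$ or $Q$ to be zero. Then the left-hand side does
not depend on $\phi$, and the element $\gamma_*$ of Lemma~\ref{lem:anchor} serves as a
threshold.

By \eqref{eq:reduce} we may assume $d=w+1$ and $e=w$. We fix a $(d,e,w)$-pair and first
prove existence.

\begin{lemma}\label{lem:exist}
Some $a\in K^\times$ satisfies $P^\phi_{\times a}\asymp Q^\phi_{\times a}$, eventually.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:eq}, for each $\phi$ some $a_\phi$ is equalizing for
$P^\phi,Q^\phi$. Let $\phi\prec\theta$ and $t:=\theta/\phi$. Since
$P^\phi_{\times a_\phi}\asymp Q^\phi_{\times a_\phi}$, Lemma~\ref{lem:conj}(iii) in $K^\phi$
shows that any $b$ with $vb=vQ^\theta_{\times a_\phi}-vP^\theta_{\times a_\phi}$ has
$vb=O(vt)$, and then that
\[
P^\theta_{\times a_\phi b}\ \asymp\ b^dP^\theta_{\times a_\phi}\ \asymp\
b^eQ^\theta_{\times a_\phi}\ \asymp\ Q^\theta_{\times a_\phi b}.
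\]
So $a_\theta\asymp a_\phi b$ by Lemma~\ref{lem:unique}, and Lemma~\ref{lem:stable} applies.
It gives $D,E\ne0$ and $p,q\in\N$ such that eventually
\[
P^\phi_{\times a_\phi}\sim a_\phi^d\phi^pD,\qquad
Q^\phi_{\times a_\phi}\sim a_\phi^e\phi^qE.
\]
Hence $a_\phi\asymp a\phi^k$ eventually, where $va=vE-vD$ and $k:=q-p$. We must show $k=0$.

Suppose $k\ne0$. Put $G:=(P_{\times a})^{[k]}$ and $F:=G(Y')$, so $F$ is homogeneous of
degree $w$ and $F^\phi=G^\phi_{\times\phi}(Y')$. By Lemma~\ref{lem:power}, eventually
\[
F^\phi\ \asymp\ \phi^{w-kd}P^\phi_{\times a\phi^k}\ \asymp\ \phi^{w+p}a^dD.
\]
On the other hand, $Y$ itself does not occur in $F^\phi$. So the monomial provided by
Theorem~\ref{thm:clean} for $F$ is $(Y')^w$, and $F^\phi\asymp c\phi^w$ eventually, for some
fixed $c$. Thus $p=0$. In the same way $q=0$, contradicting $k\neq0$.
\end{proof}

\noindent
We turn to definability. For $p\le w$ put $M_p:=Y^{d-p}(Y')^p$, so $M_p^\phi=\phi^pM_p$.

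\begin{definition}
An element $a\in K^\times$ is \emph{$\theta$-clean} if there are $c\in K^\times$ and
$p\le w$ such that
\begin{equation}\label{eq:cleanpair}
P^\phi_{\times a}\ \sim_\theta\ c\,\phi^pM_p\ \sim_\theta\ Y\cdot Q^\phi_{\times a}
\end{equation}
for all $\phi\preceq\theta$. Let $\C$ be the set of all $v\theta$ for which there is a
$\theta$-clean element.
\end{definition}

\noindent
By Lemma~\ref{lem:flat}, applied to $P_{\times a}-cM_p$ and $Y\cdot Q_{\times a}-cM_p$, it is
enough to check \eqref{eq:cleanpair} for one $\phi\preceq\theta$. A $\theta$-clean element is
equalizing for $P^\phi,Q^\phi$ and is $\phi$-clean, for every $\phi\preceq\theta$. Hence $\C$
is upward closed in $\Psi^\downarrow$, and by Lemma~\ref{lem:unique} all clean elements have
the same valuation $\alpha$. They also have the same $p$, which we denote by $p_0$, because
$vP^\phi_{\times a}=vc+p\,v\phi$ eventually and the left side depends only on $va$ and $\phi$.

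\begin{lemma}\label{lem:nonempty}
$\C$ is nonempty.
\end{lemma}
\begin{proof}
Take $a$ as in Lemma~\ref{lem:exist}. By Theorem~\ref{thm:clean}, eventually
$P^\phi_{\times a}\sim c_1\phi^pM_p$ and $Y\cdot Q^\phi_{\times a}\sim c_2\phi^qM_q$, for
suitable $c_1,c_2\in K^\times$ and $p,q\le w$. Comparing valuations gives $p=q$ and
$u:=c_2/c_1\asymp1$. As $u'\prec\phi$ for all $\phi$, Lemma~\ref{lem:conj}(i) shows that
eventually
\[
P^\phi_{\times au}\ \sim\ u^dc_1\phi^pM_p\ \sim\ Y\cdot Q^\phi_{\times au}.
\]
By Corollary~\ref{cor:upgrade}, $au$ is eventually $\phi$-clean.
\end{proof}

\noindent
Being $\theta$-clean is a property of $a$, not just of $va$. However, a clean element can be
recovered from any element of valuation $\alpha$ by one correction. Let $p\le w$ and
$g,\phi\in K^\times$, where for this definition $\phi$ need not be active. Let $A(g)$ and
$B(g)$ be the coefficients of $M_p$ in $P^\phi_{\times g}$ and in $Y\cdot Q^\phi_{\times g}$,
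and put
\[
g^*\ :=\ g\,B(g)/A(g).
\]
Let $\epsilon_p(g,\phi)$ be the first coefficient of least valuation, in some fixed order,
among all coefficients of
\[
\frac{P^\phi_{\times g^*}}{A(g^*)}-M_p\qquad\text{and}\qquad
\frac{Y\cdot Q^\phi_{\times g^*}}{A(g^*)}-M_p.
\]
It is $0$ if both vanish. We regard it as defined when $A(g)$, $B(g)$, and $A(g^*)$ are nonzero.

\begin{lemma}\label{lem:test}
Let $\phi\preceq\theta$ be active.
\begin{enumerate}
\item If $\epsilon_p(g,\phi)$ is defined and $\prec_\theta1$, then $g^*$ is $\theta$-clean and
$p=p_0$.
\item If $v\theta\in\C$, $vg=\alpha$, and $p=p_0$, then $\epsilon_p(g,\phi)$ is defined and
$\prec_\theta1$, and $g^*\asymp g$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), \eqref{eq:cleanpair} holds for $g^*$ and this $\phi$, with $c=A(g^*)/\phi^p$. For (ii),
take $a$ and $c$ as in \eqref{eq:cleanpair}, and put $u:=g/a\asymp1$. By Lemma~\ref{lem:flat} we
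can use Lemma~\ref{lem:conj}(i) in $K^\phi$ with the flattening at $\theta$. It gives
\[
P^\phi_{\times g}\ \sim_\theta\ c\phi^p(M_p)_{\times u}\ \sim_\theta\
uY\cdot Q^\phi_{\times g},\qquad (M_p)_{\times u}\ \asymp_\theta\ 1.
\]
The coefficient of $M_p$ in $(M_p)_{\times u}=u^dY^{d-p}(Y'+\phi^{-1}u^\dagger Y)^p$ is $u^d$.
Hence $A(g)\sim_\theta c\phi^pu^d\sim_\theta uB(g)$, and so $g^*\sim_\theta g/u=a$. By
Lemma~\ref{lem:conj}(i) again, \eqref{eq:cleanpair} holds with $g^*$ in place of $a$. Thus
$A(g^*)\sim_\theta c\phi^p$ and $\epsilon_p(g,\phi)\prec_\theta1$.
\end{proof}

\begin{cor}\label{cor:least}
Let $v\phi\in\C$, $vg=\alpha$, and $\epsilon:=\epsilon_{p_0}(g,\phi)$. If $\epsilon\ne0$, then
$\epsilon\prec1$ and $v(\epsilon^\dagger)$ is the least element of $\C$. If $\epsilon=0$, then
$\C=\Psi^\downarrow$, which has no least element.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:test}, for $\theta\succeq\phi$ we have $v\theta\in\C$ iff
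$\epsilon\prec_\theta1$. In particular $\epsilon\prec_\phi1$. If $\epsilon\ne0$, the condition
$\epsilon\prec_\theta1$ therefore amounts to $\theta\preceq\epsilon^\dagger$. If $\epsilon=0$,
it always holds.
\end{proof}

\noindent
In the degenerate case any active level will do, and we use the following standard one.

\begin{lemma}\label{lem:anchor}
There is a $\gamma_*\in\Psi$ such that for all $h\in K^\times$ we have $vh=\gamma_*$ iff
$h\not\asymp1$ and $h^\dagger\asymp h$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:free}(i) there are $h$ and $\phi$ with $\phi^\dagger\sim h\succeq\phi$. Then $h$
is active, and Lemma~\ref{lem:active} gives $h^\dagger-\phi^\dagger\prec h$. So $h^\dagger\sim h$,
and $h\not\asymp1$ by the same lemma, which also shows that these conditions, with $\asymp$ for
$\sim$, pass to every element $\asymp h$. If $h_1\prec h_2$ both satisfied the conditions, then
both would be active with $h_2^\dagger-h_1^\dagger\asymp h_2$, against Lemma~\ref{lem:active}.
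\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ev}]
Put $\alpha(P,Q):=\alpha$. Let $\gamma(P,Q)$ be the least element of $\C$ if there is one, and
$\gamma_*$ otherwise. By Lemma~\ref{lem:nonempty} and Corollary~\ref{cor:least},
$\gamma(P,Q)\in\C\cap\Psi$. So for $v\phi\ge\gamma(P,Q)$ some element of valuation $\alpha$ is
equalizing for $P^\phi,Q^\phi$, and Lemma~\ref{lem:unique} gives the displayed equivalence.

Let $\Phi(P,Q,g,\phi)$ be the quantifier-free formula which says that $g,\phi\ne0$ and that for
some $p\le w$ the element $\epsilon=\epsilon_p(g,\phi)$ is defined, $g^*\asymp g$, and
\[
\big(\,0\ne\epsilon\prec1\ \text{ and }\ \epsilon^\dagger\asymp\phi\,\big)\quad\text{or}\quad
\big(\,\epsilon=0,\ \ \phi\not\asymp1,\ \text{ and }\ \phi^\dagger\asymp\phi\,\big).
\]
Suppose $\Phi$ holds. In either case $\phi$ is active and $\epsilon\prec_\phi1$. By
Lemma~\ref{lem:test}(i), $v\phi\in\C$, $p=p_0$, and $vg=vg^*=\alpha$. Then $v\phi=\gamma(P,Q)$ by
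Corollary~\ref{cor:least} and Lemma~\ref{lem:anchor}. Conversely, if $vg=\alpha$ and
$v\phi=\gamma(P,Q)$, then $\Phi$ holds with $p=p_0$, by Lemma~\ref{lem:test}(ii) and the same two
results. So $\Phi$ defines $(\alpha,\gamma)$.

To eliminate $g$, let $g_i$ be $H_i(P^\phi,Q^\phi)$ from Theorem~\ref{thm:eq}, computed in
$K^\phi$. This is a differential rational function of $\phi$ and the coefficients of $P,Q$. If
$v\phi=\gamma(P,Q)$, then some $g_i$ is defined and has valuation $\alpha$. Hence $\gamma$ is
defined by the disjunction over $i$ of the formulas ``$g_i$ is defined and $\Phi(P,Q,g_i,\phi)$''.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:evT}]
The field $\T$ is $\upo$-free, and the $v\upg_n$ form an increasing cofinal sequence in $\Psi$
\cite[Corollary~11.7.15 and Appendix~A]{ADH}. The map $f\mapsto f{\uparrow}^m$ is an isomorphism
$\T^{\upg_{m-1}}\to\T$ of valued differential fields which carries $P^{\upg_{m-1}}$ to
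$P{\uparrow}^m$. Now apply Theorem~\ref{thm:ev} with $\phi=\upg_{m-1}$.
\end{proof}

\begin{remark}\label{rem:index}
In \cite[Theorem~0.2]{ZH} the conclusion (iii) starts at $m=n$. To get this indexing, replace
$\gamma$ by $s(s(\gamma))$, where $s(v(y'))=v(y^\dagger)$ for nonzero $y\not\asymp1$. The map $s$ is
nondecreasing on $\Psi^\downarrow$ and sends $v\upg_{n-1}$ to $v\upg_n$, so
$s(s(\gamma))\le v\upg_n$ forces $\gamma<v\upg_{n-1}$. Also, $vh=s(vf)$ iff $f/h\not\asymp1$ and
$(f/h)^\dagger\asymp h$. So the new threshold has both an existential and a universal definition,
as asserted there.
\end{remark}

\subsection*{An example}
In $\T$, let $b:=(1/\ell_n)'$, $Q:=Y'-bY$, and $P:=YQ$. For every $g\asymp1$,
\[
P^\phi_{\times g}\ =\ g^2\big(\phi\,YY'+(g^\dagger-b)Y^2\big)\ =\ gY\cdot Q^\phi_{\times g}.
\]
With $p=1$ we get $g^*=1$ and $\epsilon=-b/\phi$. For $\phi=\upg_n$ this is $1/\ell_n$, whose
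logarithmic derivative is $-\upg_n$. Hence $\alpha=0$ and $\gamma(P,Q)=v\upg_n$. The correction
$g\mapsto g^*$ is needed: the element $g=1+1/\ell_m$ with $m>n$ also has valuation $\alpha$, but it
is $\phi$-clean only for $\phi\preceq\upg_m$.

\end{document}
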